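\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tr}{\mathrm{tr}}

\title{Two-sided cells and based rings for the quasisplit foldings of
affine type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The affine Weyl group of type $\widetilde{C}_{n}$ is the fixed-point
group of a diagram involution of type $\widetilde{A}$ in three ways.
These give it the unequal parameters $(1,2,\ldots,2,1)$,
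$(3,2,\ldots,2,1)$ and $(3,2,\ldots,2,3)$ of the unramified unitary
groups. We classify the two-sided Kazhdan-Lusztig cells for these
parameters in every rank, count the left cells in each, and determine
the complexified based rings. The classification is read off from
twisted characters for $\mathrm{GL}_{N}$.
\end{abstract}

\section{Introduction}

Let $W$ be an affine Weyl group and let $L$ be a positive weight
function on $W$. The Kazhdan-Lusztig basis of the associated Hecke
algebra divides $W$ into left, right and two-sided cells. When $L$ is
the length function the two-sided cells are well understood. Lusztig
showed that they correspond to the unipotent classes of the dual group
(\cite{cells4}). Their based rings were described in terms of
centralizers by Xi in type $\widetilde{A}$ (\cite{xi}), and by
Bezrukavnikov and Ostrik in general (\cite{bez}, \cite{bo}).

Much less is known for unequal parameters. Guilhot has found the cells
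in rank two (\cite{guilhot}), and Xie has found the based ring of the
lowest cell (\cite{xie}). The most accessible weight functions in
higher rank are the \emph{quasisplit} ones. Here $W$ is the
fixed-point group of a diagram automorphism $\sigma$ of a larger group
$\tW$, and $L$ is the restriction of the length function of $\tW$.
Lusztig proved that the left cells of $W$ are then the intersections
with $W$ of the left cells of $\tW$ (Chapter 16 \cite{lbook}). The
same statement for two-sided cells is false. A two-sided cell of
$\tW$ may miss $W$, or may meet it in several two-sided cells.

One is therefore led to ask how the two-sided cells of $\tW$ break up
in $W$. The basic case is that of a reflection of the diagram
$\widetilde{A}_{N-1}$. In this case $W$ has type $\widetilde{C}_{n}$,
with weights
\begin{equation}
\label{weights}
(2a+1,2,\ldots,2,2b+1), \qquad N = 2n+a+b,
\end{equation}
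where $(a,b)$ is $(0,0)$, $(1,0)$ or $(1,1)$. The two-sided cells
$\bc_{\lambda}$ of $\tW$ are indexed by the partitions $\lambda$ of
$N$. The decomposition of $\bc_{\lambda} \cap W$ was taken up by Shi
(\cite{shi1}, \cite{shi2}), who obtained it for particular families of
partitions. As far as we know, it has remained open for general
$\lambda$. We determine it for every $\lambda$ in all three cases.

The answer is as follows. Let $o_{1} > \cdots > o_{k}$ be the odd
parts of $\lambda$ which have odd multiplicity, and let $e_{1} >
\cdots > e_{l}$ be the even parts which have odd multiplicity. A
\emph{marking} of $\lambda$ is a function $\epsilon$ from these $k+l$
integers to $\{\pm 1\}$. Set
$$\Delta_{o}(\epsilon) = \sum_{j :\, \epsilon(o_{j}) = -1} (-1)^{j-1},
\qquad
\Delta_{e}(\epsilon) = \sum_{j :\, \epsilon(e_{j}) = -1} (-1)^{j-1}.$$
We call the marking \emph{admissible} if
\begin{equation}
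\label{adm}
\Delta_{o}(\epsilon) = 0 \quad \mbox{and} \quad \Delta_{e}(\epsilon) = ab.
\end{equation}
The two-sided cells of $W$ inside $\bc_{\lambda}$ are in bijection
with the admissible markings of $\lambda$ (Theorem \ref{main}). Their
number is thus
\begin{equation}
\label{count}
\binom{k}{\lfloor k/2 \rfloor} \binom{l}{\lfloor l/2 \rfloor + ab}.
\end{equation}
After complexification, the based ring of each cell is a ring of
matrices over the representation ring of a product of odd spin groups
and symplectic groups (Theorem \ref{ring}).

The proof compares two computations of one twisted character. A
self-dual tempered module for $\mathrm{GL}_{N}$ has a basis indexed by
left cells. In this basis the operator realizing $\sigma$ is monomial,
and its diagonal entries turn out to separate the two-sided cells of
$W$. The trace of the same operator can be computed in the cohomology
of Springer fibres. The two computations are matched by normalizing
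the operator on a one-dimensional isotypic space, which is the
Whittaker normalization of twisted endoscopy (2.2 \cite{arthur}).
Green polynomials at $-1$ appear as twisted characters in the work of
Ciubotaru and He (\cite{ch}). They also appear in the count of
self-evacuating tabloids by Chmutov, Frieden, Kim, Lewis and Yudovina
(\cite{evac}), which for $b=0$ is the total number of left cells in
$\bc_{\lambda} \cap W$. To see individual two-sided cells we let the
module vary through its unramified quadratic twists.

In Section \ref{recall} we state the results on cells which we take
from the literature. In Section \ref{auts} we describe the action of
$\sigma$ on the based ring of $\bc_{\lambda}$, and attach a marking to
each two-sided cell of $W$. Section \ref{twisted} contains the
computation of the twisted characters. In Section \ref{cells} we prove
that the markings which occur are exactly the admissible ones. We
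finish in Section \ref{rings} with the based rings and an example. We
do not treat foldings of diagrams other than $\widetilde{A}_{N-1}$.

\section{Recollections on cells}
\label{recall}

Fix $(a,b)$ as above and $n \geq 1$. Let $\tW = \Z^{N} \rtimes S_{N}$
be the group of bijections $w$ of $\Z$ satisfying $w(i+N) = w(i)+N$.
It is generated by the simple reflections $s_{i}$, $i \in \Z/N\Z$, and
the element $\Pi : i \mapsto i+1$ of length zero. For $B \in \Z$
define an involution of $\Z$ by
$$\tau_{B}(i) = N-B+1-i.$$
Then $\tau_{B} = \Pi^{-B}\tau_{0}$ and $\Pi \tau_{B} \Pi^{-1} =
\tau_{B-2}$. Conjugation by $\tau_{B}$ is an automorphism $\sigma_{B}$
of $\tW$ which sends $s_{i}$ to $s_{-B-i}$ and $\Pi$ to $\Pi^{-1}$. We
set $\sigma = \sigma_{b}$ and $W = \tW^{\sigma}$. Since $\sigma$
inverts $\Pi$, the group $W$ lies in the Coxeter group generated by
the $s_{i}$. It has type $\widetilde{C}_{n}$, and the length function
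of $\tW$ gives it the weights (\ref{weights}).

Lusztig's properties P1-P15 hold for $W$, and two elements of $W$ lie
in the same left cell of $W$ if and only if they lie in the same left
cell of $\tW$ (Chapter 16 \cite{lbook}). We draw two conclusions.
First, each left cell of $\tW$ contains a unique distinguished
involution, so the left cells of $W$ are indexed by the
$\sigma$-fixed distinguished involutions. Second, by P4, P9 and P10,
the two-sided cells of $W$ are the classes of the equivalence relation
generated by its left and right cells.

Let $\cH$ be the Hecke algebra of $\tW$ over $\C[v,v^{-1}]$, with
$(T_{s}-v)(T_{s}+v^{-1}) = 0$. Let $c_{w}$ be its Kazhdan-Lusztig
basis, with $c_{s} = T_{s}+v^{-1}$ and $c_{w}c_{x} = \sum
h_{w,x,x'}c_{x'}$. Let $X_{1}, \ldots, X_{N}$ be the Bernstein
generators and let $\cH_{f}$ be the Hecke algebra of $S_{N}$. We write
$\dagger$ for the automorphism which fixes $T_{\Pi}$ and sends $T_{s}$
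to $-T_{s}^{-1} = v - c_{s}$.

Let $\lambda = (\lambda_{1} \geq \cdots \geq \lambda_{r} > 0)$ be a
partition of $N$, with transpose $\lambda'$, and let $m_{d}$ be the
multiplicity of $d$ in $\lambda$. The two-sided cell $\bc_{\lambda}$
is the one containing the longest element of the Young subgroup
$S_{\lambda'}$. It is preserved by every $\sigma_{B}$. Let $Y$ be its
set of distinguished involutions and let $J_{\lambda}$ be its based
ring, with basis $t_{x}$, $x \in \bc_{\lambda}$. Lusztig's
homomorphism $\phi : \cH \rightarrow J_{\lambda} \otimes \C[v,v^{-1}]$
satisfies
\begin{equation}
\label{phi}
\phi(c_{w})\, t_{x} = \sum_{x' \in \bc_{\lambda}} h_{w,x,x'}\, t_{x'}
\end{equation}
(Chapter 18 \cite{lbook}). We always let $\cH$ act on
$J_{\lambda}$-modules through $\phi \circ \dagger$.

Set $F = \prod_{d} \mathrm{GL}_{m_{d}}(\C)$. Its diagonal torus is
$(\C^{\times})^{r}$, with one coordinate for each row of $\lambda$.
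For $z$ in this torus, consider the character of the parabolic
subalgebra of type $\lambda$ on which each $T_{s}$ acts by $v$, and on
which the $X_{j}$ in the $i$th block act by
\begin{equation}
\label{segment}
z_{i}v^{\lambda_{i}-1},\ z_{i}v^{\lambda_{i}-3},\ \ldots,\
z_{i}v^{1-\lambda_{i}}.
\end{equation}
Let $\pi(z)$ be the induced module over $\C(v)$. No two of the
segments (\ref{segment}) are linked, so $\pi(z)$ is absolutely
irreducible (\cite{zel}). Its central character determines $z$ up to
conjugacy in $F$.

\begin{thm}[\cite{xi}, \cite{bez}, \cite{bo}, Theorem 4.2 \cite{cells4}]
\label{known}
The basis of $J_{\lambda}$ may be labelled as $t(y,y',V)$, with $y,y'
\in Y$ and $V$ an irreducible representation of $F$, so that the
following hold.
\begin{enumerate}
\item The element of $\bc_{\lambda}$ labelled by $(y,y',V)$ lies in
the right cell of $y$ and the left cell of $y'$. The labelling
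identifies $J_{\lambda}$ with the ring of $Y \times Y$ matrices over
the representation ring $R(F)$.
\item For $g \in (\C^{\times})^{r}$ let $M_{g}$ be the
$J_{\lambda}$-module with basis $\mathbf{e}_{y}$, $y \in Y$, obtained
by evaluating characters at $g$. There is a central element $g_{0} \in
F$ with $g_{0}^{2} = 1$ such that $M_{g} \otimes \C(v) \cong
\pi(gg_{0})$ for all $g$.
\end{enumerate}
\end{thm}

The element $g_{0}$ depends on sign conventions, and we shall not need
its value. We also recall that there is a unique $y_{0} \in Y$ with
$s_{i}y_{0} > y_{0}$ for $1 \leq i < N$ (\cite{lx}). By uniqueness it
is fixed by $\sigma_{0}$.

\section{Automorphisms}
\label{auts}

The automorphisms $\sigma_{B}$ act on $\cH$ and on $J_{\lambda}$,
permuting the bases, and they commute with $\phi$ and $\dagger$. The
purpose of this section is to express their action in the coordinates
of Theorem \ref{known}.

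\subsection{The action on the based ring}

The twist of $M_{g}$ by $\sigma_{0}$ is again a simple
$J_{\lambda}$-module. As $\sigma_{0}(X_{j}) = X_{N+1-j}^{-1}$, a
comparison of central characters shows that it is $M_{g^{-1}}$.
Therefore $\sigma_{0}$ acts on the centre $R(F)$ of $J_{\lambda}$ by
$V \mapsto V^{*}$.

The image of $t(y,y_{0},1)$ under $\sigma_{0}$ is a basis element
$t(\sigma_{0}y, y_{0}, \eta_{y}^{0})$. The relation
$t(y_{0},y,1)\,t(y,y_{0},1) = t(y_{0},y_{0},1)$ shows that
$\eta_{y}^{0}$ is invertible in $R(F)$, so it is a character of $F$.
We have $\eta_{y_{0}}^{0} = 1$. Multiplying out gives the case $B=0$
of
\begin{equation}
\label{action}
\sigma_{B}\, t(y,y',V) = t\left(\sigma_{B}y,\ \sigma_{B}y',\ V^{*}
\otimes \eta_{y}^{B} (\eta_{y'}^{B})^{-1}\right).
\end{equation}
Conjugation by $\Pi$ acts on $J_{\lambda}$ as conjugation by
$\phi(T_{\Pi}) = \sum_{y} t_{\Pi y}$. This is an invertible monomial
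matrix whose entries are basis elements, hence characters. For general
$B$ let $\eta_{y}^{B}$ be the product of $\eta_{y}^{0}$ with the
non-zero entry in column $\sigma_{0}y$ of $\phi(T_{\Pi})^{-B}$. Then
(\ref{action}) holds for all $B$.

Now suppose $g \in \{\pm 1\}^{r}$, and define an operator on $M_{g}$ by
\begin{equation}
\label{intop}
\cI_{g}^{B}\, \mathbf{e}_{y} = \eta_{y}^{B}(g)\, \mathbf{e}_{\sigma_{B}y}.
\end{equation}
The characters of $V$ and $V^{*}$ agree at $g$. Equation
(\ref{action}) therefore gives $\cI_{g}^{B}\, t = \sigma_{B}(t)\,
\cI_{g}^{B}$ for $t \in J_{\lambda}$. By construction
\begin{equation}
\label{shift}
\cI_{g}^{B} = T_{\Pi}^{-B}\, \cI_{g}^{0}, \qquad
\cI_{g}^{B-2} = T_{\Pi}\, \cI_{g}^{B}\, T_{\Pi}^{-1}.
\end{equation}

\subsection{The marking of a two-sided cell}

We abbreviate $\eta_{y}^{b}$ to $\eta_{y}$. A \emph{sign function} for
$\lambda$ is a function $\epsilon$ from the set of distinct parts of
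$\lambda$ to $\{\pm 1\}$. It restricts to a marking. We also regard
it as the character
$$\epsilon(g) = \prod_{i :\, \epsilon(\lambda_{i}) = -1} g_{i}$$
of $\{\pm 1\}^{r}$.

\begin{definition}
Suppose $y \in Y^{\sigma}$ and write $\eta_{y} = \prod_{d}
\det_{d}^{\,c_{d}}$. The sign function of $y$ is $\epsilon_{y}(d) =
(-1)^{c_{d}}$. Equivalently, $\epsilon_{y}$ is the restriction of
$\eta_{y}$ to $\{\pm 1\}^{r}$. The \emph{marking of} $y$ is the
marking obtained from $\epsilon_{y}$.
\end{definition}

\begin{prop}
\label{link}
Two elements of $Y^{\sigma}$ lie in the same two-sided cell of $W$ if
and only if they have the same marking.
\end{prop}
\begin{proof}
Say that $y,y' \in Y^{\sigma}$ are \emph{linked} if some element of
$W$ lies in the right cell of $y$ and the left cell of $y'$. By
Section \ref{recall}, the two-sided cells of $W$ cut out on
$Y^{\sigma}$ the equivalence relation generated by linking.

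Write $\eta_{y}\eta_{y'}^{-1} = \prod_{d} \det_{d}^{\,c_{d}}$. By
(\ref{action}), $y$ and $y'$ are linked if and only if $V \cong V^{*}
\otimes \eta_{y}\eta_{y'}^{-1}$ for some irreducible $V$. For the
factor $\mathrm{GL}_{m}$, with $m = m_{d}$, this asks for a dominant
integral weight $\mu$ such that
\begin{equation}
\label{selfdual}
\mu_{j} + \mu_{m+1-j} = c_{d}, \qquad 1 \leq j \leq m.
\end{equation}
If $m$ is even there is always a solution. If $m$ is odd there is a
solution exactly when $c_{d}$ is even. Thus $y$ and $y'$ are linked if
and only if their markings agree.
\end{proof}

It remains to find the markings which occur. By (\ref{intop}) they are
recorded by the function
\begin{equation}
\label{celltrace}
\tr\, \cI_{g}^{b} = \sum_{y \in Y^{\sigma}} \epsilon_{y}(g), \qquad g
\in \{\pm 1\}^{r}.
\end{equation}

\section{Twisted characters}
\label{twisted}

Our goal in this section is a second expression for
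(\ref{celltrace}). We construct a model of $\pi(z)$ on which
$\sigma_{0}$ acts visibly, and then set $v=1$.

For a partition $\nu$ let $\cB_{\nu}$ be the Springer fibre of a
nilpotent matrix of Jordan type $\nu$, and let $n(\nu) = \sum
(i-1)\nu_{i}$ be its dimension. We use the following facts
(\cite{dp}, \cite{gp}). The ring $H^{*}(\cB_{\nu})$ is generated by
the Chern classes of the tautological line bundles, and the symmetric
group acts by permuting them. The resulting module is
$\mathrm{Ind}_{S_{\nu}}^{S_{|\nu|}} 1$. Its top degree is the Specht
module $S^{\nu}$, which is spanned by the images of the Specht
polynomials of shape $\nu$. Its graded Frobenius character is
$q^{n(\nu)}Q'_{\nu}(q^{-1})$, where $Q'_{\nu}$ is the modified
Hall-Littlewood function. We set
$$G_{\nu} = \sum_{j} (-1)^{j}\, \mathrm{ch}\, H^{2j}(\cB_{\nu}) =
(-1)^{n(\nu)} Q'_{\nu}(-1).$$

\subsection{A polynomial model}
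\label{model}

The algebra $\cH$ acts on Laurent polynomials in $X_{1}, \ldots,
X_{N}$. The $X_{j}$ act by multiplication, and
\begin{equation}
\label{dl}
T_{s_{j}} f = \frac{v^{-1} - vu}{1-u}\, s_{j}f + \frac{v -
v^{-1}}{1-u}\, f, \qquad u = X_{j+1}/X_{j},\quad 1 \leq j < N.
\end{equation}
This extends to an action of $\cH \rtimes \langle \sigma_{0} \rangle$,
in which $\sigma_{0}$ acts by $X_{j} \mapsto X_{N+1-j}^{-1}$.

Let $\mathcal{O} = \C[Z_{1}^{\pm 1}, \ldots, Z_{r}^{\pm 1}, v^{\pm
1}]$. Consider the $N!/\prod \lambda_{i}!$ shuffles of the sequences
(\ref{segment}), with $Z_{i}$ in place of $z_{i}$. Let $\mathbf{R}$ be
the image of $\mathcal{O}[X_{1}^{\pm 1}, \ldots, X_{N}^{\pm 1}]$ under
evaluation at these points. If positions $j$ and $j+1$ of a shuffle
come from different rows, then exchanging them gives another shuffle.
If they come from the same row, then $u = v^{-2}$ and the first
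coefficient in (\ref{dl}) vanishes. Hence $\cH$ acts on $\mathbf{R}$.
Reversing a shuffle and inverting its entries gives a shuffle with
$Z_{i}^{-1}$ in place of $Z_{i}$. Hence $\sigma_{0}$ also acts on
$\mathbf{R}$, provided that we let it invert the $Z_{i}$.

Evaluation at the concatenation of the sequences (\ref{segment}) is an
eigenfunctional for the parabolic subalgebra. By Frobenius reciprocity
and a count of dimensions, $\mathbf{R}$ becomes isomorphic to the
irreducible module $\pi(Z)$ over the fraction field of $\mathcal{O}$.

Fix $z \in \{\pm 1\}^{r}$. Let $\lambda^{+}$ and $\lambda^{-}$ be the
partitions formed by the rows with $z_{i} = 1$ and $z_{i} = -1$. A
\emph{colouring} is an element $\kappa \in \{\pm 1\}^{N}$ with
$|\lambda^{\pm}|$ entries equal to $\pm 1$.

\begin{lem}
\label{free}
The $\mathcal{O}$-module $\mathbf{R}$ is free near the point $(Z,v) =
(z,1)$. Its fibre there is $R_{z} = \bigoplus_{\kappa} R_{\kappa}$,
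where $\kappa$ runs over the colourings and
$$R_{\kappa} \cong H^{*}(\cB_{\lambda^{+}}) \otimes
H^{*}(\cB_{\lambda^{-}}).$$
The isomorphism takes the elements $\log (X_{j}/\kappa_{j})$ to the
Chern classes.
\end{lem}
\begin{proof}
At $(z,1)$ every shuffle specializes to a colouring, so the completion
of $\mathbf{R}$ is a direct sum over colourings. The summand for
$\kappa$ is the ring of functions on the shuffles specializing to
$\kappa$ which is generated by the $\log(X_{j}/\kappa_{j})$.

Let $(\C^{\times})^{r} \times \C^{\times}$ act on $\cB_{\lambda^{+}}
\times \cB_{\lambda^{-}}$, with the weights (\ref{segment}) on the
$i$th Jordan block. The fixed points are indexed by the same shuffles,
and the equivariant Chern classes restrict to the above generators.
Since the ordinary cohomology is even, the equivariant cohomology is
free, injects into that of the fixed points, and specializes to the
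ordinary cohomology. By Nakayama's lemma it is generated by the Chern
classes. Its completion is therefore the summand for $\kappa$
(\emph{cf.} \cite{ah}).
\end{proof}

Setting $Z = z$ in $\mathbf{R}$ gives a module for $\cH \rtimes
\langle \sigma_{0} \rangle$ which is free near $v=1$. Its generic
fibre has the same character as $\pi(z)$, and so is isomorphic to
$\pi(z)$. Take $z = gg_{0}$ and identify this fibre with $M_{g}
\otimes \C(v)$.

\begin{lem}
\label{normal}
Under this identification $\cI_{g}^{B} = T_{\Pi}^{-B}\sigma_{0}$.
\end{lem}
\begin{proof}
By (\ref{shift}) we may take $B=0$. The two operators are proportional
by Schur's lemma. The character $T_{s} \mapsto v$ of $\cH_{f}$ occurs
once in $\pi(z)$, so it is enough to compare them on its isotypic
line. This line is spanned by the polynomial $1$, which is fixed by
$\sigma_{0}$. By (\ref{phi}), the image of $\phi(c_{s})$ lies in the
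span of the $\mathbf{e}_{y}$ with $sy<y$. Thus the coordinate
functional of $\mathbf{e}_{y_{0}}$ transforms under $\cH_{f}$ by
$T_{s} \mapsto v$, and it is non-zero on the line. It is fixed by
$\cI_{g}^{0}$ because $\sigma_{0}y_{0} = y_{0}$ and $\eta_{y_{0}}^{0}
= 1$.
\end{proof}

\subsection{Specialization to $v=1$}

The operator $T_{\Pi}^{-B}\sigma_{0}$ is an involution, so its trace
may be computed at $v=1$. There $S_{N}$ acts on $R_{z}$ by permuting
the variables and $\Z^{N}$ acts by multiplication by monomials. Let
$0 \leq B \leq N$ and $A = N-B$. The definition of $\tau_{B}$ shows
that our operator specializes to
\begin{equation}
\label{tau}
(X_{A+1} \cdots X_{N})^{\pm 1}\, w_{A} w_{B}\, \iota .
\end{equation}
Here $w_{A}$ reverses $1, \ldots, A$, the element $w_{B}$ reverses
$A+1, \ldots, N$, and $\iota$ inverts all of the variables. The sign
of the exponent will play no role.

By Lemma \ref{free}, $\iota$ preserves each $R_{\kappa}$ and acts in
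degree $2j$ by $(-1)^{j}$. A monomial acts on $R_{\kappa}$ by its
value at $\kappa$, up to terms which raise the degree. Now take $B=b$.
The permutation $w_{A}w_{B}$ has $n$ cycles of length two and $a+b$
fixed points. Only the colourings which are constant on these cycles
contribute to the trace. If $b=1$ the contribution of $\kappa$ carries
the additional factor $\kappa_{N}$.

Let $p_{j}^{\perp} = j\, \partial/\partial p_{j}$ be the adjoint of
multiplication by the power sum $p_{j}$. On the tensor square of the
ring of symmetric functions set
$$D = p_{2}^{\perp} \otimes 1 + 1 \otimes p_{2}^{\perp}, \qquad
P_{\pm} = p_{1}^{\perp} \otimes 1 \pm 1 \otimes p_{1}^{\perp},$$
and define the number
\begin{equation}
\label{theta}
\Theta_{\lambda}(z) = D^{n} P_{+}^{a} P_{-}^{b} \left(G_{\lambda^{+}}
\otimes G_{\lambda^{-}}\right).
\end{equation}
Expanding the operator in (\ref{theta}) amounts to choosing a colour
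for each cycle, so $\Theta_{\lambda}(z)$ is the trace of (\ref{tau})
on $R_{z}$. Together with (\ref{celltrace}) and Lemma \ref{normal}
this proves the following identity.

\begin{prop}
\label{identity}
For every $g \in \{\pm 1\}^{r}$ we have $\sum_{y \in Y^{\sigma}}
\epsilon_{y}(g) = \Theta_{\lambda}(gg_{0})$.
\end{prop}

\section{The two-sided cells}
\label{cells}

We show first that every marking which occurs is admissible, and then
that every admissible marking occurs.

\subsection{The necessity of admissibility}

We keep $(a,b)$ fixed and let $n$ vary. Formula (\ref{theta}) makes
sense for $n=0$. In the three cases for $(a,b)$ it gives
\begin{equation}
\label{base}
\Theta_{\emptyset} = 1; \qquad \Theta_{(1)} = 1; \qquad
\Theta_{(2)}(z) = z, \quad \Theta_{(1,1)} = 0.
\end{equation}
We set $\Theta_{\emptyset} = 0$ when $a=b=1$.

\begin{lem}
\label{recursion}
Suppose $n \geq 1$.
\begin{enumerate}
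\item If $\lambda$ has two rows of length $d$ on which $z$ agrees, and
$\mu$ is obtained by deleting them, then $\Theta_{\lambda}(z) = 2^{d}
\binom{n}{d} \Theta_{\mu}(z)$.
\item Suppose $\lambda$ has distinct parts. For a part $d \geq 2$ let
$\lambda^{(d)}$ be obtained by shortening that row to $d-2$, keeping
its coordinate of $z$. Then $\Theta_{\lambda}(z) = \sum_{d \geq 2}
\Theta_{\lambda^{(d)}}(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathsf{h}_{d}$ be the complete symmetric function. The
factorization theorem of Lascoux, Leclerc and Thibon (\cite{llt})
gives $G_{\nu \cup (d,d)} = G_{\nu} \cdot (p_{2} \circ
\mathsf{h}_{d})$. The operators $D$ and $P_{\pm}$ are derivations.
Moreover $p_{1}^{\perp}$ kills $p_{2} \circ \mathsf{h}_{d}$, and
$(p_{2}^{\perp})^{d}(p_{2} \circ \mathsf{h}_{d}) = 2^{d}$. The first
assertion follows from the Leibniz rule.

For the second it suffices to show that $p_{2}^{\perp}G_{\nu} =
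\sum_{d \geq 2} G_{\nu^{(d)}}$ when $\nu$ has distinct parts. For any
integer sequence $\gamma$ one defines $Q'_{\gamma} = \prod_{i<j}
\frac{1-R_{ij}}{1-qR_{ij}}\, \mathsf{h}_{\gamma}$ using raising
operators. It vanishes if the last entry of $\gamma$ is negative, a
final entry $0$ may be omitted, and
$$Q'_{(\ldots, m,m+1, \ldots)} = q\, Q'_{(\ldots, m+1,m, \ldots)}$$
(III.2 and III.5 \cite{mac}). As $p_{2}^{\perp}\mathsf{h}_{m} =
\mathsf{h}_{m-2}$, the function $p_{2}^{\perp}Q'_{\nu}$ is the sum of
the $Q'_{\gamma}$, where $\gamma$ is obtained by subtracting $2$ from
one entry $\nu_{i}$. The term with $\nu_{i} = 1$ vanishes. If $\gamma$
is a partition then $n(\gamma) \equiv n(\nu)$ modulo $2$. In the
remaining case $\nu_{i+1} = \nu_{i}-1$. One exchange then turns
$\gamma$ into $\nu^{(d)}$, at the cost of a factor $q=-1$, and $n(\nu)
- n(\nu^{(d)}) = 2i-1$ is odd. In both cases $G_{\nu^{(d)}}$ appears
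with coefficient $1$.
\end{proof}

By Proposition \ref{identity} and (\ref{base}) we may write
$\Theta_{\lambda} = \sum_{\epsilon} c(\lambda,\epsilon)\, \epsilon$,
where the sum is over sign functions. For $n \geq 1$,
\begin{equation}
\label{coeff}
c(\lambda,\epsilon) = \epsilon(g_{0}) \cdot \#\{y \in Y^{\sigma} :
\epsilon_{y} = \epsilon\}.
\end{equation}
Since $g_{0}$ is central, the sign $\epsilon(g_{0})$ depends only on
the marking obtained from $\epsilon$. For a marking $\epsilon$, let
$C(\lambda,\epsilon)$ be the sum of $c(\lambda,\cdot)$ over the sign
functions which extend $\epsilon$. There is no cancellation in this
sum, and $|C(\lambda,\epsilon)|$ is the number of $y \in Y^{\sigma}$
with marking $\epsilon$.

Let $\lambda^{0}$ be the partition whose parts are $o_{1}, \ldots,
o_{k}, e_{1}, \ldots, e_{l}$, and write $|\lambda^{0}| = 2n_{0}+a+b$.
Restrict $\Theta_{\lambda}$ to those $z$ which are constant on rows of
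equal length, and equal to $1$ on rows of even multiplicity. The
$C(\lambda,\epsilon)$ are the Fourier coefficients of this
restriction. The first part of Lemma \ref{recursion} therefore gives
\begin{equation}
\label{reduce}
C(\lambda,\epsilon) = \frac{2^{n-n_{0}}\, n!}{n_{0}! \prod_{d}
(d!)^{\lfloor m_{d}/2 \rfloor}}\ C(\lambda^{0},\epsilon).
\end{equation}
The right-hand side is to be read as zero if $n_{0} < 0$.

\begin{prop}
\label{necessary}
If $c(\lambda,\epsilon) \neq 0$ then $\epsilon$ restricts to an
admissible marking.
\end{prop}
\begin{proof}
We use induction on $n$. The case $n=0$ is (\ref{base}). If $\lambda$
has a repeated part then $n_{0}<n$, and the assertion follows from
(\ref{reduce}) and the absence of cancellation.

Suppose $\lambda$ has distinct parts. By Lemma \ref{recursion} the
character $\epsilon$ occurs in $z \mapsto \Theta_{\lambda^{(d)}}(z)$
for some $d$. Hence it is the pullback of a sign function $\epsilon'$
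with $c(\lambda^{(d)},\epsilon') \neq 0$. There are three
possibilities.
\begin{itemize}
\item If $d=2$ then $\epsilon(2) = 1$. The marking of $\epsilon'$ is
obtained by deleting the last sign on the even parts, which is $1$.
\item If $d>2$ and $d-2$ is not a part of $\lambda$, then the two
sequences of signs are unchanged.
\item If $d-2$ is a part of $\lambda$, then $\epsilon(d) =
\epsilon'(d-2) = \epsilon(d-2)$. The part $d-2$ has multiplicity two
in $\lambda^{(d)}$. The marking of $\epsilon'$ is obtained by deleting
two equal adjacent signs from one of the sequences.
\end{itemize}
None of these operations changes $\Delta_{o}$ or $\Delta_{e}$.
\end{proof}

\subsection{Cells which meet a finite parabolic subgroup}

We produce the admissible markings inside finite parabolic subgroups.
Suppose $\alpha$ and $\beta$ are partitions with $\alpha_{i} +
\beta_{i} = \lambda_{i}$ for all $i$. Set $A = |\alpha|$ and $B =
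|\beta|$. The columns of $\lambda$ are those of $\alpha$ together with
those of $\beta$. Consequently the two-sided cell of $S_{A} \times
S_{B}$ containing the longest element of $S_{\alpha'} \times
S_{\beta'}$ lies in $\bc_{\lambda}$. Let $Y_{\alpha,\beta} \subset Y$
be its set of distinguished involutions. The automorphism $\sigma_{B}$
acts on $S_{A} \times S_{B}$ as conjugation by $w_{A}w_{B}$, so it
preserves $Y_{\alpha,\beta}$. Define a character of $\{\pm 1\}^{r}$ by
\begin{equation}
\label{psi}
\psi_{\beta}(z) = \prod_{i} z_{i}^{\beta_{i}} \cdot \prod_{j} (z_{1}
\cdots z_{\lambda'_{j}})^{\lambda'_{j}-1}.
\end{equation}

\begin{prop}
\label{parabolic}
Suppose the $2$-cores of $\alpha$ and $\beta$ have sizes $a$ and $b$.
Then there is $y \in Y^{\sigma}$, lying in a finite standard parabolic
subgroup of $W$, such that $\epsilon_{y} = \psi_{\beta}$.
\end{prop}
\begin{proof}
Let $E = S^{\alpha} \otimes S^{\beta}$. By Lemma \ref{free} the
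$S_{N}$-module $R_{z}$ is $\mathrm{Ind}_{S_{\lambda}}^{S_{N}} 1$. Its
constituents $S^{\nu}$ satisfy $\nu \geq \lambda$ in the dominance
order. Those containing $E$ satisfy $\nu \leq \alpha + \beta =
\lambda$. Hence $E$ occurs exactly once in $R_{z}$, and its
deformation occurs exactly once in $M_{g} \otimes \C(v)$.

We first locate this deformation. Fix $y' \in Y_{\alpha,\beta}$ and
let $x$ run over its left cell in $S_{A} \times S_{B}$. Each
$t_{x}t_{x^{-1}}$ is a single element $t_{y}$, and $y$ runs once over
$Y_{\alpha,\beta}$. Thus $t_{x} = t(y,y',\xi)$ for a character $\xi$.
By (\ref{phi}) the vectors $t_{x}\mathbf{e}_{y'}$ span a copy of the
left cell module, which with our twist by $\dagger$ is the deformation
of $E$. The latter is therefore the span of the $\mathbf{e}_{y}$ with
$y \in Y_{\alpha,\beta}$.

Next we locate $E$ in $R_{z}$. Fill the columns of $\alpha$ with
$X_{1}, \ldots, X_{A}$, and those of $\beta$ with $X_{A+1}, \ldots,
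X_{N}$. Let $f$ be the product of the Vandermonde determinants of all
the columns. Under $S_{A} \times S_{B}$ it generates a copy of $E$ in
the polynomial ring. Let $\kappa$ be the colouring which gives the
colour $z_{i}$ to every variable in row $i$. The image of $f$ in
$R_{\kappa}$ is a unit times the product of two Specht polynomials, of
shapes $\lambda^{+}$ and $\lambda^{-}$. It is thus a non-zero element
of top degree. In particular $f$ generates the copy of $E$ in $R_{z}$,
and a monomial acts on the image of $f$ in $R_{\kappa}$ by its value
at $\kappa$.

The first and last factors of (\ref{tau}) commute with $S_{A} \times
S_{B}$. They act on $E$ by scalars, which we can compute in
$R_{\kappa}$. The first scalar is $\prod_{i} z_{i}^{\beta_{i}}$.
Inverting the variables in a Vandermonde determinant of size $m$
multiplies it by $(-1)^{m(m-1)/2}$ and by the $(1-m)$th power of the
product of its variables. So $\iota$ acts by $(-1)^{n(\lambda)}$ times
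the second product in (\ref{psi}).

The trace of an involution on the isotypic component of $E$ may again
be computed at $v=1$. By Lemma \ref{normal} we obtain
$$\sum_{y \in Y_{\alpha,\beta},\ \sigma_{B}y = y} \eta_{y}^{B}(g) =
(-1)^{n(\lambda)}\, \psi_{\beta}(gg_{0})\, \tr(w_{A},S^{\alpha})\,
\tr(w_{B},S^{\beta}).$$
By the Murnaghan-Nakayama rule, the two traces on the right are up to
sign the numbers of standard domino tableaux of shapes $\alpha$ and
$\beta$. They are non-zero because the $2$-cores have size at most
one. By the linear independence of characters, the sum on the left is
non-empty and each of its terms equals $\psi_{\beta}$.

Finally, $B \equiv b$ modulo $2$. By (\ref{shift}), conjugation by a
power of $\Pi$ carries $\cI_{g}^{B}$ to $\cI_{g}^{b}$, and it permutes
the diagonal entries. The same conjugation carries $S_{A} \times
S_{B}$ to a $\sigma$-stable finite standard parabolic subgroup.
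\end{proof}

\begin{lem}
\label{cores}
Every admissible marking $\epsilon$ of $\lambda$ is obtained from
$\psi_{\beta}$ for some pair $(\alpha,\beta)$ as in Proposition
\ref{parabolic}.
\end{lem}
\begin{proof}
Write $[P]$ for $1$ or $0$ according as $P$ is true or false. The
exponent of $z_{i}$ in (\ref{psi}) is congruent modulo $2$ to
\begin{equation}
\label{exponent}
\beta_{i} + [i \mbox{ even}]\, \lambda_{i} + \sum_{j>i} \lambda_{j}.
\end{equation}
Take $\beta_{i} - \beta_{i+1}$ to be $0$ when $\lambda_{i} =
\lambda_{i+1}$, and to be $0$ or $1$ otherwise. Then $\beta$ and
$\alpha = \lambda - \beta$ are partitions. We may prescribe the parity
of $\beta_{i}$ freely for each distinct part of $\lambda$. We do this
so that $\psi_{\beta}$ gives the marking $\epsilon$.

For a partition $\nu$ set $\delta(\nu) = \sum_{i} (-1)^{i-1}[\nu_{i}
\mbox{ odd}]$. This is unchanged by the removal of a domino, and it
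distinguishes the staircase partitions. The $2$-core of $\nu$ is
therefore empty if $\delta(\nu) = 0$, and is $(1)$ if $\delta(\nu) =
1$. We must show that $\delta(\alpha) = a$ and $\delta(\beta) = b$.

Deleting two equal rows of $\lambda$ changes neither these two numbers
nor the parities (\ref{exponent}) of the other rows. We may thus
assume that $\lambda = \lambda^{0}$, so that $r = k+l$. By
(\ref{exponent}),
$$(-1)^{i-1+\beta_{i}} = \begin{cases}
(-1)^{k-j}\epsilon(o_{j}) & \mbox{if } \lambda_{i} = o_{j},\\
(-1)^{k+j-1}\epsilon(e_{j}) & \mbox{if } \lambda_{i} = e_{j}.
\end{cases}$$
The sums of these signs over the odd parts and over the even parts are
$$\Sigma_{o} = (-1)^{k-1}\left([k \mbox{ odd}] - 2\Delta_{o}\right),
\qquad \Sigma_{e} = (-1)^{k}\left([l \mbox{ odd}] - 2\Delta_{e}\right).$$
From the definition of $\delta$,
$$2\delta(\alpha) = [r \mbox{ odd}] + \Sigma_{o} - \Sigma_{e}, \qquad
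2\delta(\beta) = [r \mbox{ odd}] - \Sigma_{o} - \Sigma_{e}.$$
Now use (\ref{adm}) and the congruence $k \equiv N \equiv a+b$. If
$a=b$ then $k$ is even, and $\delta(\alpha) = \delta(\beta) =
\Delta_{e} = a$. If $(a,b) = (1,0)$ then $k$ is odd, $\Sigma_{o} = 1$
and $\Sigma_{e} = -[l \mbox{ odd}]$. This gives $\delta(\alpha) = 1$
and $\delta(\beta) = 0$.
\end{proof}

We now collect the results of this section.

\begin{thm}
\label{main}
Let $W$ be the affine Weyl group of type $\widetilde{C}_{n}$ with the
weights (\ref{weights}).
\begin{enumerate}
\item The two-sided cells of $W$ are in bijection with the pairs
$(\lambda,\epsilon)$, in which $\lambda$ is a partition of $N$ and
$\epsilon$ is an admissible marking of $\lambda$. The cell
$\bc_{\lambda,\epsilon}$ is the union of the left cells of the
elements of $Y^{\sigma}$ with marking $\epsilon$. The number of cells
in $\bc_{\lambda} \cap W$ is (\ref{count}).
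\item The cell $\bc_{\lambda,\epsilon}$ contains
$|C(\lambda,\epsilon)|$ left cells, where $C(\lambda,\epsilon)$ is the
Fourier coefficient of (\ref{theta}) which appears in (\ref{reduce}).
\item The cell $\bc_{\lambda,\epsilon}$ is finite if and only if
$\lambda$ has distinct parts. In that case it has
$C(\lambda,\epsilon)^{2}$ elements.
\item Every two-sided cell of $W$ meets a finite standard parabolic
subgroup.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{link} identifies the cells in $\bc_{\lambda} \cap W$
with the markings which occur. These are admissible by (\ref{coeff})
and Proposition \ref{necessary}. Every admissible marking occurs in a
finite standard parabolic subgroup by Proposition \ref{parabolic} and
Lemma \ref{cores}. To count them, reverse the signs in the even
positions of a sequence of length $m$. The sequences with invariant
$\Delta$ become the sequences with $\lfloor m/2 \rfloor + \Delta$
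minus signs, and (\ref{count}) follows. This proves the first and last
assertions. The second follows from (\ref{coeff}). For the third,
observe that when (\ref{selfdual}) is solvable it has one solution if
$m=1$ and infinitely many if $m \geq 2$.
\end{proof}

\section{The based rings}
\label{rings}

In this last section we determine Lusztig's ring $J_{\bc}$ for a cell
$\bc = \bc_{\lambda,\epsilon}$ of $W$. Let $Y_{\bc} = Y^{\sigma} \cap
\bc$ and set
$$F^{\flat} = \prod_{m_{d} > 0 \text{ even}} \mathrm{Spin}_{m_{d}+1}(\C)
\times \prod_{m_{d} \text{ odd}} \mathrm{Sp}_{m_{d}-1}(\C).$$
For $y \in Y_{\bc}$ the signs $\epsilon_{y}(d)$, with $m_{d}$ even,
define a character $\zeta_{y}$ of the product of the centres of the
spin factors.

The elements of $\bc$ are the triples $(y,y',V)$ in which $y,y' \in
Y_{\bc}$ and the highest weight of $V$ satisfies (\ref{selfdual}). In
each factor, send such a weight $\mu$ to
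\begin{equation}
\label{flat}
(\mu_{1} - c_{d}/2,\ \ldots,\ \mu_{\lfloor m/2 \rfloor} - c_{d}/2).
\end{equation}
For fixed $y$ and $y'$ this gives a bijection $V \mapsto V^{\flat}$
onto the irreducible representations of $F^{\flat}$ on which the
centres of the spin factors act by $\zeta_{y}\zeta_{y'}$.

We need four further results from the literature.
\begin{itemize}
\item The ring $J_{\lambda}$ is the Grothendieck ring of a semisimple
category $\mathcal{J}$ of perverse sheaves on the affine flag variety,
under truncated convolution (\cite{ltensor}). The labelling of Theorem
\ref{known} comes from a monoidal equivalence of $\mathcal{J}$ with
the category of $Y \times Y$ matrices over $\mathrm{Rep}\, F$
(\cite{bo}).
\item The automorphism $\sigma$ acts monoidally on $\mathcal{J}$. Each
simple object indexed by an element of $W$ has a canonical isomorphism
with its image. The structure constants of $J_{\bc}$ are the resulting
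traces of $\sigma$ on the multiplicity spaces of $\mathcal{J}$
(Chapter 16 \cite{lbook}).
\item Suppose a monoidal autoequivalence of $\mathrm{Rep}\, F$ fixes
every isomorphism class. Then it is isomorphic to the identity
functor, with tensor structure given by a $2$-cocycle on the character
group of the centre of $F$ (\cite{nt}).
\item Let $V$ be an irreducible representation of $\mathrm{GL}_{m}$
whose restriction to $\mathrm{SL}_{m}$ is self-dual. Let the pinned
involution act on $V$ so as to fix a highest weight vector. Its traces
on the weight spaces which it preserves are the weight multiplicities
of $V^{\flat}$, the weights being matched by (\ref{flat}). This is
Jantzen's formula (\cite{jantzen}, \cite{klp}).
\end{itemize}

\begin{thm}
\label{ring}
There is an injective algebra homomorphism
$$\C \otimes J_{\bc} \rightarrow \mathrm{Mat}_{Y_{\bc} \times
Y_{\bc}}\left(\C \otimes R(F^{\flat})\right)$$
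which sends the basis element indexed by $(y,y',V)$ to a non-zero
scalar multiple of the matrix with the single entry $V^{\flat}$ in
position $(y,y')$. Its image consists of the matrices whose $(y,y')$
entry is a combination of representations on which the centres of the
spin factors act by $\zeta_{y}\zeta_{y'}$.
\end{thm}
\begin{proof}
Consider the part of $\mathcal{J}$ with both indices in $Y_{\bc}$, and
fix $y_{1} \in Y_{\bc}$. The objects $(y,y_{1},1)$ are invertible.
Hence $\sigma$ is determined by their images, which are given by
(\ref{action}), and by its restriction to the copy of $\mathrm{Rep}\,
F$ in position $(y_{1},y_{1})$. On isomorphism classes this
restriction is $V \mapsto V^{*}$. It is therefore the pullback by the
pinned duality automorphism $\theta$ of $F$, twisted by a cocycle as
above. In consequence $\sigma$ is isomorphic to the functor
$$(y,y',V) \mapsto (y,y',\theta^{*}V \otimes \eta_{y}\eta_{y'}^{-1}),$$
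with its evident tensor structure multiplied by non-zero scalars.
These scalars depend only on the indices and on the central characters
of the two factors.

Suppose first that the scalars are all $1$. For a $\sigma$-fixed
triple choose the isomorphism $\varphi : \theta^{*}V \otimes
\eta_{y}\eta_{y'}^{-1} \rightarrow V$ which fixes a highest weight
vector. This differs from the canonical choice by a scalar. The
function $x \mapsto \tr(\varphi \circ V(x))$ on the diagonal torus is
multiplicative for tensor products. In the decomposition of a tensor
product, the constituents moved by $\sigma$ contribute nothing to this
function. A fixed constituent contributes with the trace of $\sigma$
on its multiplicity space. By Jantzen's formula the function is the
character of $V^{\flat}$, with its weights shifted by half of
$\eta_{y}\eta_{y'}^{-1}$. The shifts are additive along products. Thus
the structure constants are the tensor product multiplicities of
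$F^{\flat}$, as required.

In general, (\ref{selfdual}) shows that the central character of $V$
in a $\sigma$-fixed triple is determined by $y$ and $y'$. The scalars
therefore multiply each product of elements in positions $(y,y')$ and
$(y',y'')$ by a number $\gamma(y,y',y'')$. Both the original and the
modified products are associative, and $R(F^{\flat})$ is a domain. It
follows that
$$\gamma(y,y',y'') = \frac{\gamma(y_{1},y,y')\,
\gamma(y_{1},y',y'')}{\gamma(y_{1},y,y'')}.$$
Dividing the basis elements in position $(y,y')$ by
$\gamma(y_{1},y,y')$ returns us to the previous case.
\end{proof}

\begin{exmp}
For $n=2$, formula (\ref{count}) gives $6$, $7$ and $7$ two-sided
cells for the weights $(1,2,1)$, $(3,2,1)$ and $(3,2,3)$. In the last
case $N=6$. The partitions without an even part of odd multiplicity
contribute nothing, and the others contribute as follows.
$$\begin{array}{l|cccccc}
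\lambda & (6) & (4,2) & (4,1^{2}) & (3,2,1) & (2^{3}) & (2,1^{4})\\
\hline
\mbox{two-sided cells} & 1 & 1 & 1 & 2 & 1 & 1\\
\mbox{left cells in each} & 1 & 1 & 4 & 1 & 4 & 8\\
F^{\flat} & 1 & 1 & \mathrm{Spin}_{3} & 1 & \mathrm{Sp}_{2} &
\mathrm{Spin}_{5}
\end{array}$$
The two admissible markings of $(3,2,1)$ have $\epsilon(2) = -1$ and
$\epsilon(3) = \epsilon(1) = \pm 1$. In Proposition \ref{parabolic}
they arise from $\beta = (1)$ and $\beta = (2,2,1)$, that is, from the
two parabolic subgroups of type $C_{2}$.
\end{exmp}

The method used here depends on two features of type $\widetilde{A}$.
The group $F$ is a product of general linear groups, so that
$J_{\lambda}$ is a full matrix ring, and the cohomology of a Springer
fibre is generated by Chern classes. For foldings of the other affine
diagrams, the component group of $F$ and the central extensions of
\cite{bo} both enter into the analogue of Proposition \ref{link}. We
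have not determined the two-sided cells in those cases.

\end{document}
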